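\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hz}{\hat z}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Tight Ratio for\\ Online Stochastic Matching with Timeouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online stochastic matching with timeouts under known i.i.d.\ arrivals. The main theorem of Fata, Ma and Simchi-Levi (2019) states that a polynomial-time algorithm earns a fraction $1-\ln(2-1/e)\simeq0.51$ of the standard LP, provided each customer type has unlimited patience or purchase probabilities summing to at most one. We give a short proof that has no case distinction and needs neither assumption. The idea is to make each sale probability an affine function of the set of available items. The original proof imports the claim that the availabilities of two items are negatively correlated. We show that this claim fails on an instance with two items, and we replace it by a direct bound on the covariances.
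\end{abstract}

\section{Introduction}

A seller with limited inventory often has several chances with the same customer. If she declines one item, another can be shown, until she buys or loses patience. The seller must decide how to spend her patience, and also which items to keep for later customers. \emph{Online stochastic matching with timeouts} is the basic model of these two decisions. It was introduced by \citet{bansal}, building on \citet{chen}.

Algorithms for this problem are usually measured against a linear program. The guarantee rose from $0.12$ \citep{bansal} to $0.24$ \citep{adamczyk} and then $0.46$ \citep{bssx}. \citet{fms} stated the ratio $1-\ln(2-1/e)$ under an assumption on each customer type, and showed that no algorithm can do better. This paper gives a new proof of their guarantee.

\subsection{Contributions}

We prove the guarantee for all instances (Theorem~\ref{thm:main}). The proof has two parts.

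For a single customer, we do not design or analyze a random order of offers. We prescribe the sale probabilities, and LP duality shows that they can be realized (Lemma~\ref{lem:box}). This removes the two cases of the original black-box, together with the assumption behind them.

Across customers, the prescribed probabilities are affine in the inventory. Their expectations therefore involve only pairs of items, and their sensitivity to the inventory is described by one matrix. An induction over time bounds the covariance of every pair (Theorem~\ref{thm:att}), and a flow computation spreads the resulting loss over the items (Lemma~\ref{lem:weights}).

The covariance bound is the one step with no counterpart in \citet{fms}, who cite a negative-correlation lemma at that point. The citation cannot be kept, because the inequality drawn from it is false for their algorithm (Section~\ref{sec:example}). Apart from textbook facts, our proof imports only dependent rounding and the ellipsoid method.

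\subsection{Comparison to Related Literature}

The function $f$, the sequence $\gamma_t$ and its limiting differential equation are those of \citet{fms}. Combining edge and vertex attenuation is due to \citet{bssx}. Computing attenuation factors by simulation goes back to \citet{ma} and \citet{adamczyk}.

Without timeouts, Lemma~\ref{lem:box} is due to \citet{ctt} and \citet{gks}. Our extension combines three known ideas: the dynamic program of \citet{pgr}, dependent rounding followed by offers in order of value \citep{em}, and the duality argument for contention resolution \citep{cvz}. The clocks in Lemma~\ref{lem:quad} are a variant of the exponential attenuation of \citet{ls}. Tracking the coordinate-wise oscillations of a function under a Markov chain is a standard method for particle systems \citep[Chapter~I]{liggett}. Positive correlation between vertices has been bounded by other means in related matching problems \citep{ppsw,mm}.

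\citet{bgms} and \citet{bm} obtain the ratio $1-1/e$ against a configuration LP. That benchmark can be smaller than the LP used here, so their results do not imply Theorem~\ref{thm:main}.

\section{Problem Description}

There are $n$ items, with one copy of each, and $m$ customer types. In each step $t=1,\dots,T$, independently, a customer of type $j$ arrives with probability $q_j$, where $\sum_jq_j\le1$. She can be offered up to $\ell_j$ distinct unsold items, one at a time. She accepts item $i$ with probability $p_{ij}$, independently of everything else. On accepting she pays $r_{ij}\ge0$ and leaves. All parameters are known, and the goal is to maximize expected revenue.

We write $\eps=1/T$ and $A-i=A\setminus\{i\}$. Sums over $i\ne k$ run over ordered pairs, and $\|\cdot\|$ is the spectral norm. Running times are polynomial in the input size and $T$. As in \citet{fms}, real arithmetic is treated as exact.

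\section{Tight Result for Online Stochastic Matching with Timeouts}\label{sec:main}

Let $\OPT$ be the value of the linear program
\begin{align*}
\max\ &\sum_{i,j}Tq_jr_{ij}p_{ij}x_{ij}\\
\text{s.t. }&\sum_jTq_jp_{ij}x_{ij}\le1\ \ \forall i,\qquad
\sum_ip_{ij}x_{ij}\le1\ \ \forall j,\qquad
\sum_ix_{ij}\le\ell_j\ \ \forall j,\qquad 0\le x_{ij}\le1 .
\end{align*}
No policy earns more than $\OPT$: take $x_{ij}$ to be the probability that a type-$j$ customer is offered $i$, averaged over the steps.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm whose expected revenue on every instance is at least $(1-\ln(2-1/e))\cdot\OPT$.
\end{theorem}

Theorem~1 of \citet{fms} is the case in which each type satisfies $\sum_ip_{ij}\le1$ or $\ell_j\ge n$.

Fix an optimal solution $x$, and put
\[
z_{ij}=p_{ij}x_{ij},\qquad
\hz_{ij}=\frac{z_{ij}}{\sqrt{1-z_{ij}/2}},\qquad
L_i=\sum_jTq_jz_{ij}\le1,\qquad
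f(u)=\int_0^1e^{-us}\,ds=\frac{1-e^{-u}}u .
\]
The function $f$ is decreasing and convex. We first treat a single customer, and then the sequence of arrivals.

\subsection{The Offline Black-box}

In this subsection the type $j$ is fixed and omitted from the notation. We use two published results.
\begin{itemize}
\item[(F1)] \citep{gkps} If $x\in[0,1]^A$ has sum at most an integer $\ell$, there is a random set $X\subseteq A$ with $|X|\le\ell$ and $\Pr[X\cap S=\emptyset]\le\prod_{i\in S}(1-x_i)$ for all $S\subseteq A$.
\item[(F2)] \citep[Chapter~6]{gls} Suppose a polynomial-time routine maximizes linear functions over a rational polytope. Then any rational point of the polytope can be written, in polynomial time, as a convex combination of outputs of the routine.
\end{itemize}

\begin{lemma}[Black-box]\label{lem:box}
Let $A\subseteq[n]$, and let $\sigma\in\mathbb R_{\ge0}^A$ satisfy
\begin{equation}\label{eq:subset}
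\sum_{i\in S}\sigma_i\le1-\prod_{i\in S}(1-z_i)\qquad\text{for all }S\subseteq A .
\end{equation}
Then we can sample in polynomial time a list of at most $\ell$ items of $A$ which, offered in order, sells each $i$ with probability exactly $\sigma_i$.\footnote{To apply (F2), round $\sigma$ down to polynomially many bits. This preserves \eqref{eq:subset} and changes the revenue by an exponentially small fraction of $\OPT$, which the margin in Lemma~\ref{lem:gamma} absorbs.}
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the vectors of sale probabilities of such lists. Given values $v\in\mathbb R^A$, some optimal list uses only items of positive value and, by swapping neighbours, offers them in decreasing order of value. Number these items in that order. The recursion
\[
V(i,l)=\max\{V(i+1,l),\ p_iv_i+(1-p_i)V(i+1,l-1)\}
\]
then maximizes $v$ over $P$. By (F2) it suffices to prove $\sigma\in P$, that is, that for every $v$ some random list earns at least $v\cdot\sigma$.

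Draw $X$ from (F1) and offer its items of positive value in decreasing order. For $\tau>0$ let $S=\{i\in A:v_i\ge\tau\}$. An item of $S$ is sold with probability
\[
1-\E\prod_{i\in S}\bigl(1-p_i+p_i\one[i\notin X]\bigr)\ \ge\ 1-\prod_{i\in S}(1-p_ix_i)\ \ge\ \sum_{i\in S}\sigma_i ,
\]
where the first inequality follows by expanding the product and applying (F1) to each term. Integrating over $\tau$ shows that the list earns at least $\sum_i\max(v_i,0)\,\sigma_i\ge v\cdot\sigma$.
\end{proof}

We will verify \eqref{eq:subset} through a quadratic lower bound on its right-hand side.

\begin{lemma}\label{lem:quad}
Suppose $\beta\ge0$ and $\alpha-\beta u\le f(u)$ for all $u\ge0$. Then for every set $S$ of items,
\[
1-\prod_{i\in S}(1-z_i)\ \ge\ \alpha\sum_{i\in S}z_i-\beta\sum_{i\ne k\in S}\hz_i\hz_k .
\]
\end{lemma}

\begin{proof}
We may assume that all $z_i>0$. Give each $i\in S$ an independent exponential clock of rate $\hz_i$, and a deadline $\tau_i\le\infty$ with $e^{-\hz_i\tau_i}=1-z_i$. The left-hand side is the probability that some clock rings by its deadline. Clock $i$ does so, and is the first of all clocks to ring, with probability $\int_0^\infty\varphi_i(s)e^{-v_is}ds$, where
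\[
\varphi_i(s)=\hz_ie^{-\hz_is}\one[s\le\tau_i],\qquad v_i=\sum_{k\in S-i}\hz_k .
\]
These events are disjoint. For every $b>0$ we have $\int_0^be^{-v_is}ds=bf(v_ib)\ge\int_0^b(\alpha-2\beta v_is)\,ds$. Being nonincreasing, $\varphi_i$ is a nonnegative mixture of indicators of intervals $[0,b]$. Hence
\[
\int\varphi_i(s)e^{-v_is}ds\ \ge\ \alpha\int\varphi_i(s)\,ds-2\beta v_i\int s\varphi_i(s)\,ds\ \ge\ \alpha z_i-\beta v_i\hz_i .
\]
The last step uses $\int s\varphi_i=(z_i+(1-z_i)\ln(1-z_i))/\hz_i\le\hz_i/2$, which follows from $\ln(1-z)\le-2z/(2-z)$. Now sum over $i$.
\end{proof}

Each pair of items thus costs $2\beta\hz_i\hz_k$, and we must decide how the two items share this cost. Since $\sum_iz_i\le1$, the AM--GM inequality gives, for every $v\in\mathbb R^n$,
\begin{equation}\label{eq:amgm}
\sum_{i\ne k}\hz_i\hz_kv_iv_k\ \le\ \sum_{i\ne k}\frac{z_iz_kv_i^2}{1-z_i/2}\ \le\ \sum_i\frac{z_i(1-z_i)}{1-z_i/2}\,v_i^2\ =\ \sum_i\bigl(z_i-\tfrac12\hz_i^2\bigr)v_i^2 .
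\end{equation}
The spare terms $\frac12\hz_i^2$ pay for positive correlation, which the matrix $Y$ below will measure.

\begin{lemma}\label{lem:weights}
Let $\gamma>0$, and let $Y$ be a symmetric $n\times n$ matrix with nonnegative entries and $\|Y\|\le\gamma^2/2$. Then we can compute weights $w_{ik}\ge0$, with $w_{ii}=0$, such that
\begin{align}
z_iw_{ik}+z_kw_{ki}&=2\hz_i\hz_k&&\text{for all }i\ne k,\label{eq:pair}\\
\textstyle\sum_kw_{ik}(\gamma^2+Y_{ik})&\le\gamma^2&&\text{for all }i.\label{eq:row}
\end{align}
In particular, $\sum_kw_{ik}\le1$.
\end{lemma}

\begin{proof}
Give each pair $\{i,k\}$ a load $2\hz_i\hz_k(\gamma^2+Y_{ik})$, to be split between $i$ and $k$, and give item $i$ the capacity $\gamma^2z_i$. By \eqref{eq:amgm} and the bound on $\|Y\|$, the pairs inside any set $S$ have total load at most
\[
\gamma^2\sum_{i\in S}\bigl(z_i-\tfrac12\hz_i^2\bigr)+\tfrac12\gamma^2\sum_{i\in S}\hz_i^2=\sum_{i\in S}\gamma^2z_i .
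\]
By the max-flow min-cut theorem, a maximum flow splits all loads within the capacities. Define $w_{ik}$ so that $i$ receives $z_iw_{ik}(\gamma^2+Y_{ik})$ from $\{i,k\}$, with $w_{ik}=0$ if $z_i=0$.
\end{proof}

\subsection{The Attenuation Framework}

The algorithm may discard items. An item is \emph{available} if it is neither sold nor discarded, and $A_t$ is the set of available items at the start of step $t$. We will keep each item available with probability exactly $\gamma_t$, defined as follows.

\begin{definition}
Let $\gamma_1=1$ and $\gamma_{t+1}=\gamma_t-\eps\rho_t$, where
\[
f_t=f(\gamma_t),\qquad\rho_t=\gamma_tf_t=1-e^{-\gamma_t},\qquad s_t=1-\gamma_t .
\]
Let $\alpha_t-\beta_tu$ be the tangent to $f(u)$ at $u=\gamma_t$, so that $\alpha_t-\beta_t\gamma_t=f_t$. Let $\mu=0.6$.
\end{definition}

The routine proof of the next lemma is in the Appendix.

\begin{lemma}\label{lem:gamma}
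We have $\gamma_{T+1}\le\ln(2-1/e)-\eps^2/9$. For all $t\in[T]$,
\[
\gamma_t\ge0.4898,\qquad\mu<f_t\le0.8,\qquad\beta_t\le0.46f_t,\qquad\alpha_t-\beta_t\ge\mu .
\]
\end{lemma}

We compute the weights together with matrices $Y_t$ that will bound the covariances.

\begin{definition}\label{def:Y}
Let $Y_1=0$ and $D_t=s_t(1-\frac34s_t)$. Given $Y_t$, let $w^{tj}$ be the weights that Lemma~\ref{lem:weights} gives for type $j$, $\gamma=\gamma_t$ and $Y=Y_t$. Put
\begin{gather*}
(M_t)_{ik}=\beta_t\sum_jTq_jz_{ij}w^{tj}_{ik},\qquad\Phi_t=(1-\eps\mu)I+\eps M_t,\\
Y_{t+1}=\Phi_tY_t\Phi_t^\top+D_t\bigl(\Phi_t\Phi_t^\top-(1-\eps\mu)^2I\bigr).
\end{gather*}
\end{definition}

Each $Y_t$ is symmetric with nonnegative entries. The next lemma shows that Lemma~\ref{lem:weights} applies at every step.

\begin{lemma}\label{lem:norm}
For all $t\in[T]$, $\|Y_t\|\le0.46s_t^2\le\gamma_t^2/2$.
\end{lemma}

\begin{proof}
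The second inequality follows from $\gamma_t\ge0.4898$. We prove the first by induction, omitting the index $t$.

By \eqref{eq:pair} and \eqref{eq:amgm}, $v^\top Mv\le\beta\sum_iL_iv_i^2\le\beta|v|^2$ for all $v$. The row sums of $M$ are at most $\beta$. Its column sums are at most $3\beta$, because for each type $\sum_iz_iw_{ik}\le2\hz_k\sum_{i\ne k}\hz_i\le2\sqrt2\,\hz_k(1-z_k)\le3z_k$. Thus $\|M\|^2\le3\beta^2$. As $3\beta\le2\mu$,
\[
\|\Phi\|^2\le(1-\eps\mu)^2+2\eps(1-\eps\mu)\beta+3\eps^2\beta^2\le(1-\eps\mu)^2+2\eps\beta .
\]
The norm of a nonnegative symmetric matrix is its largest eigenvalue, so
\begin{align*}
\|Y_{t+1}\|&\le\bigl((1-\eps\mu)^2+2\eps\beta\bigr)\,0.46s^2+2\eps\beta s\bigl(1-\tfrac34s\bigr)\\
&=0.46(1-\eps\mu)^2s^2+2\eps\beta s(1-0.29s)\\
&\le0.46\Bigl(s^2+2\eps s\bigl[f(1-0.29s)-\mu s\bigr]+\eps^2\mu^2s^2\Bigr).
\end{align*}
The term in square brackets equals $\rho+(0.71f-\mu)s\le\rho$. Also $\mu s<0.31<\rho$. Hence $\|Y_{t+1}\|\le0.46(s+\eps\rho)^2=0.46s_{t+1}^2$.
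\end{proof}

\begin{algorithm}[ht]
\caption{Online algorithm, with attenuation factors $\theta^t_{ij}\in[0,1]$}\label{alg}
\begin{algorithmic}[1]
\State Solve the LP and compute the weights of Definition~\ref{def:Y}.
\For{$t=1,\dots,T$, with available set $A=A_t$}
\State If a customer of type $j$ arrives, use Lemma~\ref{lem:box} to sell each $i\in A$ with probability $z_{ij}h_{ij}(A)$, where
\[
H_{ij}(A)=\alpha_t-\beta_t\sum_{k\in A}w^{tj}_{ik},\qquad
h_{ij}(A)=\mu+\theta^t_{ij}\bigl(H_{ij}(A)-\mu\bigr).
\]
\State Discard each remaining item $i$ independently with the probability $d_i$ given by $(1-\eps L_if_t)(1-d_i)=1-\eps f_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} is well defined for any choice of the factors. Indeed $H_{ij}\ge\alpha_t-\beta_t\ge\mu$, so $\mu\le h_{ij}\le H_{ij}$. For $S\subseteq A$, \eqref{eq:pair} gives
\[
\sum_{i\in S}z_{ij}h_{ij}(A)\le\sum_{i\in S}z_{ij}H_{ij}(S)=\alpha_t\sum_{i\in S}z_{ij}-\beta_t\sum_{i\ne k\in S}\hz_{ij}\hz_{kj},
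\]
and \eqref{eq:subset} follows from Lemma~\ref{lem:quad}.

For a function $F$ on subsets of $[n]$ that is nondecreasing under inclusion, let $\delta(F)$ be the vector with entries $\delta_i(F)=\max_{A\ni i}\bigl(F(A)-F(A-i)\bigr)$.

\begin{theorem}[Attenuation Framework]\label{thm:att}
The factors $\theta^t_{ij}$ can be chosen so that for every $t\in[T]$:
\begin{enumerate}
\item[(a)] $\Pr[i\in A_t]=\gamma_t$ for all $i$;
\item[(b)] $\Cov\bigl(F(A_t),G(A_t)\bigr)\le\delta(F)^\top(Y_t+D_tI)\,\delta(G)$ for all nondecreasing $F,G$;
\item[(c)] $\E[h_{ij}(A_t)\mid i\in A_t]=f_t$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (a) and (b) are trivial for $t=1$. Assume them for $t$, and omit this index from the parameters. We prove (c) for $t$, and then (a) and (b) for $t+1$ if $t<T$.

\medskip\noindent\emph{Proof of (c).} Applying (b) to the indicators of two items $i\ne k$ gives $\Pr[i,k\in A_t]\le\gamma^2+Y_{ik}$. By \eqref{eq:row},
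\begin{equation}\label{eq:mean}
\bar H_{ij}:=\E[H_{ij}(A_t)\mid i\in A_t]\ \ge\ \alpha-\beta\sum_kw^j_{ik}\frac{\gamma^2+Y_{ik}}\gamma\ \ge\ \alpha-\beta\gamma=f .
\end{equation}
So $\theta_{ij}=(f-\mu)/(\bar H_{ij}-\mu)$ lies in $[0,1]$ and gives (c).

\medskip\noindent\emph{Proof of (a).} Given $A_t=A$, an item $i\in A$ is sold with probability $\sigma_i(A)=\sum_jq_jz_{ij}h_{ij}(A)$. It is sold or discarded with probability $\pi_i(A)=1-(1-\sigma_i(A))(1-d_i)$. By (c) and the choice of $d_i$, we have $\E[\pi_i(A_t)\mid i\in A_t]=\eps f$, which gives (a) for $t+1$. Moreover, since $h_{ij}\ge\mu$,
\begin{equation}\label{eq:floor}
1-\pi_i(A)\le\frac{1-\eps L_i\mu}{1-\eps L_if}\,(1-\eps f)\le1-\eps\mu ,
\end{equation}
because the fraction increases with $L_i\le1$.

\medskip\noindent\emph{Proof of (b).} Let $QF(A)=\E[F(A_{t+1})\mid A_t=A]$. We bound the two terms of
\begin{equation}\label{eq:total}
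\Cov\bigl(F(A_{t+1}),G(A_{t+1})\bigr)=\Cov\bigl(QF(A_t),QG(A_t)\bigr)+\E\Cov\bigl(F(A_{t+1}),G(A_{t+1})\mid A_t\bigr).
\end{equation}
Let $\bar F(B)$ be the expected value of $F$ after the discards are applied to $B$. It is nondecreasing, and $\delta_i(\bar F)\le(1-d_i)\delta_i(F)$. Let $\sigma_0(A)$ be the probability that nothing is sold.

For the first term, take $i\in A$ and put $B=A-i$. Then
\begin{align*}
QF(A)-QF(B)={}&\sigma_0(A)\bigl[\bar F(A)-\bar F(B)\bigr]+\sum_{k\in B}\sigma_k(A)\bigl[\bar F(A-k)-\bar F(B-k)\bigr]\\
&+\sum_{k\in B}\bigl(\sigma_k(B)-\sigma_k(A)\bigr)\bigl[\bar F(B)-\bar F(B-k)\bigr].
\end{align*}
The coefficients in the first line sum to $1-\sigma_i(A)$. Those in the second line satisfy $0\le\sigma_k(B)-\sigma_k(A)\le\eps M_{ki}$. So $QF$ is nondecreasing and, by \eqref{eq:floor}, $\delta(QF)\le\Phi^\top\delta(F)$ entrywise. By induction, the first term of \eqref{eq:total} is at most $\delta(F)^\top\Phi(Y+DI)\Phi^\top\delta(G)$.

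For the second term, condition on $A_t=A$ and reveal first the sale, then the discards one at a time. At most one item is sold. Writing $a_i=\bar F(A)-\bar F(A-i)\ge0$ and $b_i=\bar G(A)-\bar G(A-i)\ge0$, the sale therefore contributes
\[
\sum_{i\in A}\sigma_ia_ib_i-\Bigl(\sum_{i\in A}\sigma_ia_i\Bigr)\Bigl(\sum_{i\in A}\sigma_ib_i\Bigr)
\le\sum_{i\in A}\sigma_i(1-\sigma_i)(1-d_i)^2\delta_i(F)\delta_i(G)
\]
to the covariance. The discard of $i$ contributes at most $(1-\sigma_i)d_i(1-d_i)\delta_i(F)\delta_i(G)$. The total is $\sum_{i\in A}\pi_i(1-\pi_i)\delta_i(F)\delta_i(G)$. By \eqref{eq:floor},
\begin{equation}\label{eq:noise}
\E\bigl[\one[i\in A_t]\,\pi_i(1-\pi_i)\bigr]\le(1-\eps\mu)\,\E\bigl[\one[i\in A_t]\,\pi_i\bigr]=(1-\eps\mu)\eps\rho .
\end{equation}

Add the two bounds and use the definition of $Y_{t+1}$. This gives (b), with the number $(1-\eps\mu)\bigl((1-\eps\mu)D_t+\eps\rho\bigr)$ in place of $D_{t+1}$. To compare them, put $c=1-\frac34s_t$ and $c'=1-\frac34s_{t+1}=c-\frac34\eps\rho$. Since $\frac34\rho\le\mu\gamma\le\mu c$, we have $1-\eps\mu\le c'/c$. The number is therefore at most
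\[
\frac{c'}c\,(c's_t+\eps\rho)=c's_{t+1}=D_{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a) and (c), item $i$ is sold to a type-$j$ customer in step $t$ with probability $q_jz_{ij}\rho_t$. The expected revenue is therefore
\[
\sum_{t=1}^T\eps\rho_t\cdot\OPT=(1-\gamma_{T+1})\OPT\ \ge\ \bigl(1-\ln(2-1/e)+\eps^2/9\bigr)\OPT .
\]
The only quantities not given explicitly are the means $\bar H_{ij}$ in \eqref{eq:mean}. Lemma~\ref{lem:sample}, applied with $\eta$ a small constant multiple of $\eps^2$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:sample}
For all $\eta>0$ below an absolute constant, attenuation factors can be sampled in time polynomial in the input size, $T$ and $1/\eta$ so that Algorithm~\ref{alg} earns at least $(1-O(\eta))(1-\gamma_{T+1})\OPT$ in expectation. The implied constant is absolute.
\end{lemma}

This is the usual simulation argument, and its proof is in the Appendix.

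\subsection{Failure of Negative Correlation}\label{sec:example}

This subsection is not needed for Theorem~\ref{thm:main}. It explains why we could not quote a correlation inequality.

In proving their Theorem~3, \citet{fms} cite Lemma~3.1 of \citet{bssx} for the bound $\Pr[k\in A_t\mid i\in A_t]\le\gamma_t$. Consider two items and one type, with $q=2/T$, $p_1=p_2=1/2$, $\ell=2$ and unit revenues. Both of their assumptions hold, and the LP solution is $x=(1,1)$. Their black-box orders the available items uniformly at random. Their edge attenuation applies a factor $a_t\in[0.6,1]$, and no item is discarded.

In step $t$, an item that is alone is sold with probability $\eps a_t$. If both items are available, each is sold with probability $\frac34\eps a_t$. With $b_t=\Pr[A_t=\{1,2\}]$, we get $b_{t+1}=b_t(1-\frac32\eps a_t)$ and $\gamma_{t+1}=\gamma_t-\eps a_t(\gamma_t-b_t/4)$. Hence
\[
\ln\frac{b_{t+1}}{\gamma_{t+1}^2}-\ln\frac{b_t}{\gamma_t^2}=\frac{\eps a_t}2\Bigl(1-\frac{b_t}{\gamma_t}\Bigr)+O(\eps^2).
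\]
Suppose that $b_t\le\gamma_t^2$ for all $t\le T$. Then each increment is at least $0.3\eps(1-\gamma_t)-O(\eps^2)$. For large $T$, their sum over $t<T$ is positive, so $b_T>\gamma_T^2$, a contradiction. (If withheld offers are skipped instead of simulated, the same computation holds with $a_t^2$ in the increment.)

The cause is that selling one item makes the other sell faster. The example refutes this step of their proof, not their theorem.

\section{Conclusions}

The ratio $1-\ln(2-1/e)$ holds for online stochastic matching with arbitrary patience levels and purchase probabilities. It is optimal for this LP by the hardness example of \citet{fms}, which does not use negative correlation. Their extension to assortments with repeated offerings does use it, and we have not treated that extension here.

\appendix
\section{Deferred Proofs from Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
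The function $g(\tau)=\ln(1+(e-1)e^{-\tau})$ satisfies $g(0)=1$, $g(1)=\ln(2-1/e)>0.4898$ and $g'=-(1-e^{-g})$. On $[0,1]$ we have $e^{-g}\in[\frac13,\frac23]$, so $g'\le-\frac13$ and $g''=e^{-g}(1-e^{-g})\in[\frac29,\frac14]$.

The map $\psi(\gamma)=\gamma-\eps(1-e^{-\gamma})$ sends $\gamma_t$ to $\gamma_{t+1}$. It maps $[0,\infty)$ to itself, with slope in $[0,1]$. By Taylor's theorem, $g(\tau+\eps)-\psi(g(\tau))\in[\eps^2/9,\eps^2/8]$. Induction gives
\[
\eps^2/9\le g(t\eps)-\gamma_{t+1}\le t\eps^2/8\qquad(1\le t\le T).
\]
This proves the first claim. It also gives $\gamma_t\ge\gamma_T\ge g(1-\eps)-\eps/8\ge g(1)$ for $t\le T$.

The other quantities are monotone in $\gamma\in[0.4898,1]$. The function $f$ is decreasing. So is $\beta/f$, which is the mean of the density proportional to $e^{-\gamma s}$ on $[0,1]$. The function $\alpha-\beta=f(\gamma)+(1-\gamma)f'(\gamma)$ has derivative $(1-\gamma)f''(\gamma)\ge0$. It remains to note that $f(1)>0.63$, and that at $\gamma=0.4898$ we have $f<0.791$, $\beta/f<0.4594$ and $\alpha-\beta>0.605$.
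\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For $t=1,\dots,T$ in turn, simulate the first $t-1$ steps $O(\eta^{-2}\log(nmT/\eta))$ times, using the factors already chosen. Let $\tilde H_{ij}$ be the resulting estimate of $\bar H_{ij}$. Put $\theta^t_{ij}=(f_t-\mu)/(\tilde H_{ij}-\mu)$ if $\tilde H_{ij}>f_t$, and $\theta^t_{ij}=1$ otherwise.

Since $h_{ij}\le H_{ij}\le1$, the computation in \eqref{eq:floor} with $1$ in place of $\mu$ gives $\pi_i\le\eps$. So every item is available with probability at least $(1-\eps)^{T-1}\ge1/e$. By Hoeffding's inequality, all estimates are within $\eta$ with probability at least $1-\eta$. Fix such an outcome, and run the algorithm with fresh randomness. Then $\bar h_{ij}=\E[h_{ij}(A_t)\mid i\in A_t]$ satisfies
\begin{equation}\label{eq:hbar}
\min\{f_t,\bar H_{ij}\}-\eta\le\bar h_{ij}\le f_t+\eta .
\end{equation}

Let $\Delta_t$ be $\eta$ plus the largest value of $|\ln(\Pr[i\in A_u]/\gamma_u)|$ over all $i$ and all $u\le t$. Suppose that $\Delta_t\le1$. By the upper bound in \eqref{eq:hbar}, inequality \eqref{eq:noise} holds at all earlier steps up to a factor $1+O(\Delta_t)$. The rest of the proof of (b) is valid for arbitrary attenuation factors, so (b) holds at step $t$ up to the same factor.

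Now \eqref{eq:mean} gives $\bar H_{ij}\ge f_t-O(\Delta_t)$, and \eqref{eq:hbar} gives $|\bar h_{ij}-f_t|=O(\Delta_t)$. As $1-\eps f_t\ge0.2$, it follows that $\Delta_{t+1}\le(1+O(\eps))\Delta_t$. Since $\Delta_1=\eta$, induction yields $\Delta_t=O(\eta)$ for all $t\le T$, which also justifies the assumption $\Delta_t\le1$. Thus item $i$ is sold to type $j$ in step $t$ with probability at least $(1-O(\eta))q_jz_{ij}\rho_t$. Summing the revenues proves the lemma.
\end{proof}

\end{document}
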